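\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}
\numberwithin{equation}{section}
\def\C{{\bf C}}
\def\R{{\bf R}}
\def\E{{\bf E}}
\def\cS{{\mathcal S}}
\def\vol{\operatorname{vol}}
\def\tr{\operatorname{trace}}
\def\detp{\det\nolimits_+}

\begin{document}

\title[The Willmore functional of Lagrangian submanifolds]{The Willmore functional of Lagrangian submanifolds in complex Euclidean space via plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the Willmore functional $\int|H|^n$ of a closed Lagrangian submanifold of $\C^n$ from below by a weighted elastic energy of an associated plane curve. This gives the best lower bound, in every dimension, when the minimal Maslov number is zero or at least $n$. For Maslov number $n$ the minimizers are embedded. They are generated by circles if $n\le4$ and by non-circular curves if $n\ge5$. With no condition on the Maslov number, we determine the best constant up to a relative error $O(e^{-\delta n^{2/3}})$.
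\end{abstract}

\maketitle

\section{Introduction}

An immersion $\phi:M^n\to\C^n$ is {\em Lagrangian} when the complex structure $J$ carries every tangent space onto the corresponding normal space. The mean curvature vector $H$ is then governed by a single angle function, so one expects the classical inequalities for $H$ to take a stronger form. We study the scale invariant {\em Willmore functional}
\[
W(\phi)=\int_M|H|^n\,dV .
\]
Chen \cite{C1} proved that $W\ge\omega_n$ for all closed submanifolds of Euclidean spaces, where $\omega_n$ is the volume of the unit sphere $S^n$. The problem is to find the best constant for Lagrangian ones.

For surfaces much is known. Castro and Chen \cite{CC} built Lagrangian surfaces from pairs of Legendre curves. They expressed $W$ through the elastic energies of the two curves, and characterized its critical points within that family. Other Willmore Lagrangian surfaces appear in \cite{CU}. Minicozzi \cite{M} conjectured that the Clifford torus minimizes $W$ among Lagrangian tori, and Lee and Yeon \cite{LY} have recently proved that $W\ge2\pi^2$ for all closed oriented Lagrangian surfaces. Ni and Wang \cite{NW} then obtained this bound for tori in any codimension. For $n\ge3$, flat tori are treated in \cite{NWX}, but we know of no improvement of Chen's inequality for general Lagrangian submanifolds.

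In this article we show that the reduction of $W$ to an elastic energy holds, as an inequality, for every closed Lagrangian submanifold in every dimension, and we solve the resulting problem for curves. Let $N\ge0$ be the minimal Maslov number of $\phi$ and put
\[
\cS_n=\Big(\frac n{n-1}\Big)^{n-1}\omega_n .
\]
We prove that
\begin{align}
\label{I1} W(\phi)&\ge\cS_n &&\text{if $N=0$ or $N>n$},\\
\label{I2} W(\phi)&\ge\Lambda_n &&\text{if $N=n$},\\
\label{I3} W(\phi)&\ge\big(1-Ke^{-\delta n^{2/3}}\big)\cS_n &&\text{for every $N$}.
\end{align}
Here $K,\delta>0$ are absolute constants, and $\Lambda_n<\cS_n$ is given by the one-variable minimum \eqref{Lambda}. It equals $\pi\omega_{n-1}$ precisely when $n\le4$. The constants in \eqref{I1} and \eqref{I2} are optimal. Since $N$ is even for orientable $M$, the case $n=2$ contains the theorem of Lee and Yeon.

In Section 2 we construct the generating curve and compare its energy with $W$. The idea of integrating a primitive of the holomorphic volume form over the level sets of the Lagrangian angle is due to Lee and Yeon, who obtained Proposition \ref{P:1} for embedded tori in $\C^2$. In higher dimension we rely on Almgren's isoperimetric inequality.

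In Section 3 we find a lower bound for the energy of the curve. The argument of \cite{LY} uses a convex curve, whereas ours may wind many times around the origin or pass through it. We use instead a one-parameter family of calibrations.

The last section contains the applications. First we prove \eqref{I1}, which covers all Lagrangian spheres; the Whitney sphere turns out to be extremal only for $n=2$. Next we prove \eqref{I2} and describe the minimizers, which lose their circle symmetry at $n=5$. Finally we prove \eqref{I3} by a different method. It shows that the infimum of $W/\omega_n$ over all closed Lagrangian submanifolds tends to $e$. We expect that $W\ge\Lambda_n$ for every $N$, but for $1\le N<n$ we do not prove this exact bound.

\section{A generating curve for Lagrangian submanifolds}

Throughout, $\phi:M\to\C^n$ is a smooth Lagrangian immersion of a closed connected $n$-manifold, $n\ge2$, which need not be orientable. Let $V$ be its volume, $\sigma$ its second fundamental form and $H=(1/n)\tr\sigma$. The tensor $C(x,y,z)=\langle\sigma(x,y),Jz\rangle$ is symmetric.

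Put $\Omega=dz_1\wedge\dots\wedge dz_n$. Locally $\phi^*\Omega=e^{i\beta}dV$, where the {\em Lagrangian angle} $\beta$ is defined modulo $\pi$ and satisfies
\begin{equation}\label{beta}
nH=J\nabla\beta
\end{equation}
(see \cite{HL}). The map $e^{2i\beta}:M\to S^1$ sends $\pi_1(M)$ onto a subgroup $N{\bf Z}$ of ${\bf Z}$, and $N\ge0$ is the {\em minimal Maslov number}.

Our examples will be {\em complex extensors} \cite{C2}, that is, Lagrangian immersions of the form
\[
(\tau,x)\mapsto\gamma(\tau)x,\qquad x\in S^{n-1}\subset\R^n,
\]
where $\gamma$ is a regular curve in $\C\setminus\{0\}$. Parametrize $\gamma$ so that $\dot\gamma=\gamma e^{i\alpha}/n$ with $\alpha$ real. Then $\beta=n\arg\gamma+\alpha$, $|H|=|\dot\beta|/|\gamma|$ and $dV=n^{-1}|\gamma|^nd\tau\,dx$, so
\begin{equation}\label{ext}
W=\frac{\omega_{n-1}}n\int|\dot\alpha+\sin\alpha|^n\,d\tau .
\end{equation}

We now attach a curve to an arbitrary $\phi$. Let $\tilde M=M$ if $N=0$, and otherwise let $\tilde M$ be the infinite cyclic covering determined by $e^{2i\beta}$. On $\tilde M$ the angle $\beta$ is a proper real function, and we orient $\tilde M$ so that $\phi^*\Omega=e^{i\beta}dV$. If $N>0$, a generator of the deck group adds $N\pi$ to $\beta$ and multiplies the orientation by $(-1)^N$. If $N=0$, then $\int_Me^{i\beta}dV=0$ by Stokes' theorem, so $\beta$ is not constant.

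For a regular value $\theta$ in the range of $\beta$, orient $L_\theta=\beta^{-1}(\theta)$ as the boundary of $\{\beta\le\theta\}$ and put
\[
\rho(\theta)=\int_{L_\theta}|\nabla\beta|^{-1}>0 .
\]
Let $\theta(s)$ be a nondecreasing function which pushes Lebesgue measure forward to $\beta_*dV$. It is defined on $[0,V]$ if $N=0$. If $N>0$, it is defined on $\R$ and $\theta(s+V)=\theta(s)+N\pi$. It is continuous, because $\beta_*dV$ gives positive mass to every open interval in the range of $\beta$.

Set $k(s)=1/\rho(\theta(s))$ if $\theta(s)$ is a regular value, and $k(s)=0$ otherwise. The critical values form a closed null set, outside which $\beta_*dV=\rho\,d\theta$. Hence $\theta(s_2)-\theta(s_1)=\int_{s_1}^{s_2}k\,ds$. By Stokes' theorem, there is a $C^1$ plane curve $c$ such that
\begin{equation}\label{c}
c'(s)=e^{i\theta(s)},\qquad c(s)=\int_{L_{\theta(s)}}\phi^*(z_1\,dz_2\wedge\dots\wedge dz_n),
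\end{equation}
the second formula holding whenever $\theta(s)$ is regular. We call $c$ the {\em generating curve} of $\phi$. It has unit speed and curvature $k\ge0$, and
\[
c(0)=c(V)=0\ \text{ if }N=0,\qquad c(s+V)=(-1)^Nc(s)\ \text{ if }N>0 .
\]

\begin{proposition}\label{P:1}
The generating curve satisfies
\begin{equation}\label{WE}
W(\phi)\ge\frac{\omega_{n-1}}n\,E,\qquad\text{where}\quad E=\int_0^V|c|^{n-1}k^n\,ds .
\end{equation}
\end{proposition}

\begin{proof}
Almgren's theorem \cite{A} states that, if $T\ne0$ is a compactly supported integral $(n-1)$-cycle in a Euclidean space and $Q$ is an integral current of least mass with $\partial Q=T$, then
\[
{\bf M}(T)^n\ge n^{n-1}\omega_{n-1}{\bf M}(Q)^{n-1}.
\]
Equality holds only when $T$ is a round sphere of multiplicity one and $Q$ is its flat disk.

Apply this to $T=\phi_*L_\theta$, where $\theta=\theta(s)$ is regular. The forms $\Re(e^{-it}\Omega)$ have comass one and calibrate only Lagrangian planes \cite{HL}. Thus $|c(s)|=|Q(\Omega)|\le{\bf M}(Q)$. Since ${\bf M}(T)\le\vol(L_\theta)$, H\"older's inequality gives
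\begin{equation}\label{slice}
\int_{L_\theta}|\nabla\beta|^{n-1}\ge\frac{\vol(L_\theta)^n}{\rho(\theta)^{n-1}}\ge n^{n-1}\omega_{n-1}|c|^{n-1}k^{n-1}.
\end{equation}
Integrate with respect to $d\theta=k\,ds$ over $0\le s\le V$, and use the coarea formula and \eqref{beta}.
\end{proof}

\begin{proposition}\label{P:2}
Suppose that equality holds in \eqref{WE}. Let $I$ be an open interval on which $c\neq0$ and $k$ is locally bounded below, almost everywhere, by positive constants. Then $\beta^{-1}(\theta(I))$ is diffeomorphic to $I\times S^{n-1}$, and there
\[
\phi(s,x)=p+\gamma(s)Ux,
\]
where $p\in\C^n$ and $U\in U(n)$ are constant and $\gamma^n$ is a constant multiple of $c$.
\end{proposition}

\begin{proof}
By continuity, both inequalities in \eqref{slice} are equalities at every regular value in $\theta(I)$. So $|\nabla\beta|=k\vol(L_\theta)$ is constant on $L_\theta$, and $\phi$ maps $L_\theta$ diffeomorphically onto a round sphere in an affine Lagrangian plane. As $k>0$ almost everywhere on $I$, the critical levels over $\theta(I)$ have total volume zero, and the regular levels are dense. On these, $|\nabla\beta|$ is locally bounded below by \eqref{slice}. Hence $\theta(I)$ contains no critical value.

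We can therefore write $\phi=p(\theta)+r(\theta)U(\theta)x$ with smooth $p$, $r>0$ and $U\in U(n)$. After multiplying $U$ on the right by a curve of orthogonal matrices, we have $U'=iUS$ with $S$ real symmetric. Put $p'=U(p_1+ip_2)$ with $p_1,p_2\in\R^n$. The Lagrangian condition says that $p_2+rSx$ is parallel to $x$ for every unit vector $x$. Replacing $x$ by $-x$, we get $p_2=0$, and then $S=f(\theta)\,{\rm Id}$.

The component of $\phi_\theta$ orthogonal to $L_\theta$ is now $\zeta Ux$, where $\zeta=\langle p_1,x\rangle+r'+irf$. This component is also $\nabla\beta/|\nabla\beta|^2$, so $\zeta\det U=\pm e^{i\theta}/|\nabla\beta|$. Thus $\zeta$ does not depend on $x$, and $p_1=0$. Consequently $p$ is constant and $U(\theta)$ is a scalar multiple of a constant unitary matrix. The last assertion follows from \eqref{c}.
\end{proof}

\section{Energy of the generating curve}

Where $c\ne0$, put $\alpha=\theta-\arg c$ and $q=|c|k\ge0$. Let a dot denote the derivative with respect to $\tau$, where $d\tau=ds/|c|$. Then
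\begin{equation}\label{polar}
\dot\theta=q,\quad\dot\alpha=q-\sin\alpha,\quad\frac{d}{d\tau}\log|c|=\cos\alpha,\quad E=\int q^n\,d\tau .
\end{equation}
We shall use Young's inequality in the form
\begin{equation}\label{young}
q^n\ge Pq-\Psi(P),\qquad\Psi(P)=(n-1)(P/n)^{n/(n-1)},\quad P\ge0,
\end{equation}
with equality if and only if $P=nq^{n-1}$. On $(0,\pi)\times(0,\infty)$ consider the function
\[
F(\alpha,P)=P-\frac{\Psi(P)}{\sin\alpha}.
\]
Its only critical point is the maximum $F(\pi/2,n)=1$. For $0\le\lambda\le1$ let $A(\lambda)$ be the area of $\{F>\lambda\}$. The function $A$ is continuous and $A(1)=0$. The set $\{F>0\}$ lies under the graph of
\[
P_0(\alpha)=n\Big(\frac n{n-1}\Big)^{n-1}(\sin\alpha)_+^{\,n-1},
\]
which gives $\omega_{n-1}A(0)/n=\cS_n$.

\begin{lemma}\label{L:1}
{\rm(1)} If $c$ meets the origin, then $E\ge A(0)$. In case of equality, $c$ consists of a single arc joining the origin to itself {\rm(}in each period, if $N>0${\rm)}. Along this arc $\alpha$ runs from $0$ to $\pi$, $\dot\alpha=\sin\alpha/(n-1)$, and $\theta$ increases by $n\pi$.

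{\rm(2)} If $c$ avoids the origin, then either $E>A(0)$, or $0<\alpha<\pi$ modulo $2\pi$ and
\begin{equation}\label{Elam}
E\ge N\pi\lambda+A(\lambda)
\end{equation}
for some $\lambda\in(0,1]$. Here $\lambda=1$ occurs only if $|c|$ is constant. If equality holds in \eqref{Elam}, then $k$ has a positive lower bound almost everywhere.
\end{lemma}

\begin{proof}
Since $P_0\sin\alpha=\Psi(P_0)$, \eqref{young} gives
\begin{equation}\label{cal0}
q^n\ge P_0(\alpha)\,\dot\alpha .
\end{equation}
Equality almost everywhere means that $\dot\alpha=\sin\alpha/(n-1)$ where $\sin\alpha\ge0$, and $\dot\alpha=-\sin\alpha$ elsewhere. A solution of this Lipschitz equation cannot cross a multiple of $\pi$.

(1) The zeros of $c$ are isolated. Consider an arc between consecutive zeros. As $c$ is $C^1$ with unit speed, we can take $\alpha\to0$ at its initial point, and $\alpha$ tends to an odd multiple of $\pi$ at its end point. Since $\dot\alpha>0$ when $-\pi<\alpha<0$, this multiple is positive. So \eqref{cal0} shows that each arc has energy at least $A(0)$. In case of equality there is only one arc, the above equation holds on it, and $\dot\theta=n\dot\alpha$.

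(2) Now $N>0$ and $\alpha(s+V)=\alpha(s)+2\pi j$ for an integer $j$. Because $\dot\alpha\ge-\sin\alpha$, the half-lines $[l\pi,\infty)$ and $(l\pi,\infty)$, $l\in{\bf Z}$, are forward invariant for $\alpha$. Thus $j\ge0$. If $j\ge1$, then \eqref{cal0} and its equality case give $E>A(0)$.

Let $j=0$. Integrating \eqref{polar} over a period, we find
\begin{equation}\label{periods}
\oint\sin\alpha\,d\tau=N\pi,\qquad\oint\cos\alpha\,d\tau=0 .
\end{equation}
So we may assume that $\alpha\in(0,\pi)$ somewhere, and then everywhere by invariance and periodicity. If $\alpha\equiv\pi/2$, then $|c|$ is constant, $q=1$ and $E=N\pi$; we take $\lambda=1$. Otherwise the range $I$ of $\alpha$ contains $\pi/2$ in its interior.

Consider $f(z)=(1+z^2)^{-(n-1)/2}$ on the compact interval $\cot I$. Let $\lambda+\nu z$ be a supporting line at $z=0$ of its convex envelope. As $f$ is positive and has the strict maximum $f(0)=1$, we have $0<\lambda<1$, and the line touches the graph of $f$ on both sides of $0$. In other words,
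\[
\sin^n\alpha\ge\lambda\sin\alpha+\nu\cos\alpha\quad\text{on }I,
\]
with equality at two points $\alpha_1<\pi/2<\alpha_2$. Put
\[
\Phi(\alpha,P)=(P-\lambda)\sin\alpha-\nu\cos\alpha-\Psi(P).
\]
This is concave in $P$, with maximum $\sin^n\alpha-\lambda\sin\alpha-\nu\cos\alpha$. So for $\alpha\in I$ the set $\{P\ge0:\Phi\ge0\}$ is a nonempty interval $[P_-(\alpha),P_+(\alpha)]$. For $P$ in this interval, \eqref{young} yields
\[
q^n\ge P\dot\alpha+\lambda\sin\alpha+\nu\cos\alpha .
\]
Choose $P=P_+(\alpha)$ where $\dot\alpha>0$, and $P=P_-(\alpha)$ elsewhere. Using \eqref{periods} and $\oint P_-(\alpha)\dot\alpha\,d\tau=0$, we obtain
\[
E-N\pi\lambda\ge\oint(P_+-P_-)(\dot\alpha)_+\,d\tau\ge\int_I(P_+-P_-)\,d\alpha .
\]

The last integral is the area of $\{\Phi\ge0\}$ over $I$, which we estimate by horizontal sections. Fix $P$ with $P-\lambda>\Psi(P)$. Then $\Phi(\cdot,P)$ is positive on an interval containing $\pi/2$, of length
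\[
2\arccos\frac{\Psi(P)}{\sqrt{(P-\lambda)^2+\nu^2}} .
\]
This interval contains neither $\alpha_1$ nor $\alpha_2$, so it lies in $I$. For $\nu=0$ these intervals are the horizontal sections of $\{F>\lambda\}$, and for $\nu\ne0$ they are strictly longer. This proves \eqref{Elam}. Equality forces $\nu=0$ and $nq^{n-1}=P\ge\lambda$ almost everywhere.
\end{proof}

Next we study $w=-A'$. Put $m=n-1$ and $u=\Psi'(P)/\sin\alpha$. Then
\[
F=u^m(n-mu)\sin^m\alpha,\qquad\partial F/\partial P=1-u .
\]
For $0<\xi<1$ let $u_-<1<u_+$ be the positive roots of $u^m(n-mu)=\xi^m$, and set
\[
\psi(\xi)=\frac1{1-u_-}+\frac1{u_+-1}.
\]
For $0<\lambda<1$ the level set $\{F=\lambda\}$ is a regular simple closed curve. With $a=\lambda^{1/m}$, the coarea formula gives
\begin{equation}\label{w}
w(\lambda)=\oint_{F=\lambda}\frac{|d\alpha|}{|1-u|}=\int_{\{\sin\alpha>a\}}\psi\Big(\frac a{\sin\alpha}\Big)d\alpha .
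\end{equation}

\begin{lemma}\label{L:2}
{\rm(1)} For every $n\ge2$, $w<(n+1)\pi$ on $(0,1)$.

{\rm(2)} If $n\le4$, then $w>n\pi$ on $(0,1)$.

{\rm(3)} If $n\ge5$, then $w>n\pi$ near $0$ and $w<n\pi$ near $1$.
\end{lemma}

\begin{proof}
Put $h(\xi)=\psi(\xi)\sqrt{1-\xi^2}$. Since
\[
\int_{\{\sin\alpha>a\}}\Big(1-\frac{a^2}{\sin^2\alpha}\Big)^{-1/2}d\alpha=\pi,
\]
$w(\lambda)/\pi$ is an average of $h$ over $[a,1)$. From $\log\xi=-\frac n2(u-1)^2+O(|u-1|^3)$ we get $h\to2\sqrt n$ as $\xi\to1$. Write
\[
X=\frac1{u_+-1}-m>0,\qquad Y=\frac{u_-}{1-u_-}>0,\qquad Z=X+Y,
\]
so that $\psi=n+Z$.

(1) If $n=2$, then $h=2\sqrt{1+\xi}\in(2,3)$. Let $n\ge3$. Differentiating the equation for $u_\pm$, we find
\[
n\xi X'=X(m+X)(n+X),\qquad n\xi Y'=Y(1+Y)(n+Y).
\]
Hence
\[
n\xi\psi'\ge X^3+Y^3+(n+1)(X^2+Y^2)+nZ\ge\tfrac14Z(Z+2)(Z+2n).
\]
At a point where $h=n+1$ we have $Z>1$ and
\[
\frac{\xi^2}{1-\xi^2}=\frac{(Z-1)(Z+2n+1)}{(n+1)^2}\le\frac{(Z-1)(Z+2n)}{n(n+1)} .
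\]
At such a point, therefore,
\[
\frac{\xi h'}h=\frac{\xi\psi'}\psi-\frac{\xi^2}{1-\xi^2}\ge\frac{(Z+2n)\big((n-3)(Z-1)^2+3n+3\big)}{4n(n+1)(n+Z)}>0 .
\]
So $h$ can cross the level $n+1$ only upwards. As its limit at $1$ is $2\sqrt n<n+1$, we conclude that $h<n+1$.

(2) It suffices to show that $h>n$, which we have seen for $n=2$. Put $r=u_-/u_+$ and $v=r+1/r>2$. Then $u_+=n(1-r^m)/(m(1-r^n))$. For $n=3$, substitution gives
\[
1-\xi^2=\frac{(v-2)(2v+5)^2}{4(v+1)^3},\qquad\frac9{\psi^2}=\frac{(v-2)(2v+5)^2}{4(v+1)^2(v+2)},
\]
so $h^2=9(v+2)/(v+1)>9$. For $n=4$ it gives
\[
\frac{16}{\psi^2}=\frac{(v-2)(3v^2+8v+8)^2}{9v^2(v+1)^2(v+2)},\qquad
\xi^2=\frac{16(v+1)^2}{9v^2(v+2)}\Big(\frac4{v+2}\cdot\frac2v\cdot\frac2v\Big)^{1/3}.
\]
The cube root is at most the arithmetic mean $8(v+1)/(3v(v+2))$ of its three factors. Hence
\[
1-\xi^2-\frac{16}{\psi^2}\ge\frac{(v-2)^2(18v^4+67v^3+72v^2-32)}{27v^3(v+1)^2(v+2)^2}>0,
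\]
that is, $h>4$.

(3) As $\lambda\to1$, $w$ tends to $2\pi\sqrt n<n\pi$. On the other hand, $Y\ge u_-\ge n^{-1/m}\xi\ge\xi/2$. Writing $a=\sin\alpha_0$ with $0<\alpha_0<\pi/2$, we deduce from \eqref{w} that
\[
w(\lambda)\ge n\pi-2n\alpha_0+\sin\alpha_0\,\log\cot(\alpha_0/2).
\]
This exceeds $n\pi$ when $\alpha_0$ is small.
\end{proof}

Proposition \ref{P:1} and Lemma \ref{L:1} combine into the following.

\begin{theorem}\label{T:0}
Let $\phi:M\to\C^n$ be a Lagrangian immersion of a closed connected manifold, with minimal Maslov number $N$. If $N=0$, then $W(\phi)\ge\cS_n$. If $N>0$, then
\[
W(\phi)\ge\frac{\omega_{n-1}}n\min_{0\le\lambda\le1}\big(N\pi\lambda+A(\lambda)\big).
\]
\end{theorem}

\section{Applications}

We now evaluate this bound and construct immersions which show that it is sharp. Afterwards we remove the condition on $N$.

\subsection{Lagrangian submanifolds with zero or large Maslov number}

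The {\em Whitney sphere} in $\C^2$ is the complex extensor of the lemniscate $\gamma^2=e^{i\alpha}\sin\alpha$, completed by two points at the origin.

\begin{theorem}\label{T:1}
If $N=0$ or $N>n$, and in particular if $b_1(M)=0$, then
\[
W(\phi)\ge\Big(\frac n{n-1}\Big)^{n-1}\omega_n .
\]
For every $n\ge2$ this constant is the infimum of $W$ over smooth Lagrangian immersions of $S^n$. Equality holds if and only if $n=2$ and $\phi$ is the Whitney sphere, up to unitary motions and dilations.
\end{theorem}

\begin{proof}
Let $N>n$. By Lemma \ref{L:2}(1), $N\pi\lambda+A(\lambda)>A(0)$ for $\lambda>0$. Equality in Lemma \ref{L:1}(1) would force $N=n$. So $E>A(0)$ in all cases, and $W(\phi)>\cS_n$. For $N=0$ the inequality is in Theorem \ref{T:0}.

To see that it is sharp, take
\begin{equation}\label{lobe}
\gamma=(e^{i\alpha}\sin\alpha)^{(n-1)/n},\qquad0<\alpha<\pi .
\end{equation}
Here $\dot\gamma=\gamma e^{i\alpha}/n$ when $\dot\alpha=\sin\alpha/(n-1)$, so \eqref{ext} gives $W=\cS_n$. Up to a constant phase, each end of the extensor has the form
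\[
v\mapsto e^{\pm if(|v|)}v,\qquad f(r)=\frac{n-1}n\arcsin r^{n/(n-1)},
\]
with $v\in\R^n$ near $0$. Replace $f(r)$ by $\chi(r/\varepsilon)f(r)$, where $\chi$ is smooth, vanishes near $0$ and equals $1$ on $[1,\infty)$. This produces smooth Lagrangian spheres. Since $f^{(j)}(r)=O(r^{n/(n-1)-j})$ for $j\le2$, their mean curvature on $|v|\le\varepsilon$ is bounded independently of $\varepsilon$. Hence $W\to\cS_n$ as $\varepsilon\to0$. For $n=2$ no modification is needed, and we have the Whitney sphere.

Finally, suppose that $W(\phi)=\cS_n$, so that $N=0$. By Lemma \ref{L:1}(1) and \eqref{polar}, $c$ is a constant multiple of $(e^{i\alpha}\sin\alpha)^{n-1}$. By Proposition \ref{P:2}, $\phi$ is similar to the extensor of \eqref{lobe} on the set where $\min\beta<\beta<\max\beta$. There
\[
\beta-\min\beta=n\alpha,\qquad|\nabla\beta|={\rm const}\cdot\sin^{1/n}\alpha .
\]
But a smooth function on a closed manifold satisfies $|\nabla\beta|^2\le{\rm const}\cdot(\beta-\min\beta)$. Thus $n=2$. The two extreme levels of $\beta$ have zero area, so by continuity they are mapped to the center of the extensor. They are therefore finite, and $\phi$ is the Whitney sphere.
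\end{proof}

\subsection{Willmore minimizers with Maslov number $n$}

Let $\gamma:\R\to\C\setminus\{0\}$ be a regular curve whose modulus has period $T$ and whose argument increases strictly, by $\pi$ in each period. Its extensor induces a Lagrangian embedding
\[
\phi_\gamma:(\R\times S^{n-1})\big/\big((\tau,x)\sim(\tau+T,-x)\big)\to\C^n
\]
with $N=n$. If $\gamma$ is a circle centered at $0$, then $W(\phi_\gamma)=\pi\omega_{n-1}$ by \eqref{ext}; for $n=2$ this is the Clifford torus. Define
\begin{equation}\label{Lambda}
\Lambda_n=\frac{\omega_{n-1}}n\min_{0\le\lambda\le1}\big(n\pi\lambda+A(\lambda)\big).
\end{equation}

\begin{theorem}\label{T:2}
For every $n\ge2$, the minimum of $W$ over closed connected Lagrangian submanifolds immersed in $\C^n$ with $N=n$ is attained and equals $\Lambda_n$, and $\Lambda_n<\cS_n$. Up to a unitary motion, every minimizer is an embedding $\phi_\gamma$. Moreover:
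\begin{enumerate}
\item If $n\le4$, then $\Lambda_n=\pi\omega_{n-1}$, and $\phi_\gamma$ is a minimizer if and only if $|\gamma|$ is constant.
\item If $n\ge5$, then $\Lambda_n<\pi\omega_{n-1}$, and $|\gamma|$ is nonconstant for every minimizer.
\end{enumerate}
\end{theorem}

\begin{proof}
The lower bound is Theorem \ref{T:0}. The function minimized in \eqref{Lambda} has derivative $n\pi-w$. By Lemma \ref{L:2}, it is strictly decreasing if $n\le4$, and it has its minimum only at interior points if $n\ge5$. This gives the stated comparisons of $\Lambda_n$ with $\cS_n$ and $\pi\omega_{n-1}$. For $n\le4$ the circle attains the bound.

Let $n\ge5$ and let $\lambda$ be a minimum point, so that $w(\lambda)=n\pi$. The system
\[
\dot\alpha=\Psi'(P)-\sin\alpha,\qquad\dot P=(P-\lambda)\cos\alpha
\]
preserves $(P-\lambda)\sin\alpha-\Psi(P)$, and the curve $\{F=\lambda\}$ is a periodic orbit. Along it $P>\lambda$ and $\dot\alpha=(u-1)\sin\alpha$. Hence, by \eqref{w},
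\[
\oint\cos\alpha\,d\tau=\oint\frac{dP}{P-\lambda}=0,\qquad\oint\sin\alpha\,d\tau=w(\lambda)=n\pi .
\]
So a nonzero solution of $\dot\gamma=\gamma e^{i\alpha}/n$ defines an embedding $\phi_\gamma$. For $q=\dot\alpha+\sin\alpha=\Psi'(P)$ equality holds in \eqref{young}, whence $q^n=P\dot\alpha+\lambda\sin\alpha$. Therefore $\oint q^nd\tau=A(\lambda)+n\pi\lambda$, and $W(\phi_\gamma)=\Lambda_n$ by \eqref{ext}.

Conversely, let $N=n$ and $W(\phi)=\Lambda_n$. Since $\Lambda_n<\cS_n$, the second alternative of Lemma \ref{L:1}(2) occurs. Equality must hold in \eqref{WE} and \eqref{Elam}, and $\lambda$ must be a minimum point in \eqref{Lambda}. So Proposition \ref{P:2} applies with $I=\R$. As $0<\alpha<\pi$, \eqref{periods} shows that $\arg c$ increases strictly, by $n\pi$ in each period. Hence $\phi$ is congruent to some $\phi_\gamma$. If $n\le4$, then $\lambda=1$ and $|\gamma|$ is constant. If $n\ge5$, a constant modulus would give $W=\pi\omega_{n-1}>\Lambda_n$.
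\end{proof}

\subsection{Lagrangian submanifolds with arbitrary Maslov number}

For small $N>0$ the bound of Theorem \ref{T:0} is weak. We turn to the height function method of Chern and Lashof \cite{CL} and Chen \cite{C1}, and exploit the symmetry of $C$. A related use of total absolute curvature, for Lagrangian surfaces in $CP^2$, is made in \cite{WXZ}.

\begin{theorem}\label{T:3}
There are absolute constants $K,\delta>0$ such that every Lagrangian immersion of a closed $n$-manifold into $\C^n$ satisfies
\[
W(\phi)\ge\big(1-Ke^{-\delta n^{2/3}}\big)\Big(\frac n{n-1}\Big)^{n-1}\omega_n .
\]
\end{theorem}

For a symmetric matrix $G$, let $\detp G=\det G$ if $G\ge0$, and $\detp G=0$ otherwise. Let $e_1\in\R^n$ be a unit vector, and let $C$ be a symmetric trilinear form whose matrices $C(v)=C(v,\cdot,\cdot)$ have trace $n\langle v,e_1\rangle$. Put
\[
\kappa(C)=\frac{\int_{\R^n}\detp C(v)\,e^{-|v|^2/2}\,dv}{\int_{\R^n}\langle v,e_1\rangle_+^n\,e^{-|v|^2/2}\,dv}.
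\]
The denominator equals $(2\pi)^n/\omega_n$.

\begin{lemma}\label{L:3}
Uniformly in $C$, as $n\to\infty$,
\[
\kappa(C)\le\Big(\frac{n-1}n\Big)^{n-1}+O\big(e^{-\delta n^{2/3}}\big).
\]
\end{lemma}

\begin{proof}
All constants below are absolute, $\delta$ may decrease from line to line, and $n$ is large. We write $m=n-1$ and use Hilbert--Schmidt norms. Since $(m/n)^m>1/3$, we may assume that $\kappa(C)\ge1/3$.

Let $y$ be a standard Gaussian vector in $e_1^\perp$, and let $t>0$ be independent of $y$, with $t^2$ chi-square distributed with $n+1$ degrees of freedom. Put $z=y/t$ and $G=C(e_1+z)$. Then $\tr G=n$ and
\[
\kappa(C)=\E\detp G,\qquad0\le\detp G\le1,\qquad\E\,t^{-2}=1/m .
\]
The event $T=\{|t^2/n-1|\le1/10\}$ fails with probability $O(e^{-\delta n})$. We write $\E_y$ for the expectation with $t$ fixed.

Let $a=C(e_1,e_1,e_1)$, and let the vector $b$ and the forms $B$ and $D$ be the restrictions to $e_1^\perp$ of $C(e_1,e_1,\cdot)$, $C(e_1,\cdot,\cdot)$ and $C$. Put $\mu=(n-a)/m$. The trace condition reads
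\begin{equation}\label{traces}
\tr B=m\mu,\qquad\tr D(z)=-\langle b,z\rangle .
\end{equation}

{\it Step 1.} We claim that
\begin{equation}\label{sizes}
|a|+|b|+\|B-{\rm Id}\|=O(1),\qquad\|D\|=O(\sqrt n).
\end{equation}
Put $r=\|G-{\rm Id}\|$. If $G\ge0$ has eigenvalues $1+x_j$, then $\sum x_j=0$ and
\[
\det G=\prod(1+x_j)e^{-x_j}\le\prod(1+|x_j|)e^{-|x_j|}\le(1+r)e^{-r},
\]
because $\sqrt s-\log(1+\sqrt s)$ is concave, hence subadditive. As $4e^{-3}<1/5$, the event $r\le3$ has probability at least $2/15$. So for some fixed $t$ in the range of $T$ its conditional probability is at least $1/10$.

For this $t$, $G-{\rm Id}$ is a Gaussian vector with mean $C(e_1)-{\rm Id}$ and centered part $C(z)$. Diagonalizing its covariance, we find
\[
\tfrac1{10}e^{-9/2}\le\E_y\,e^{-r^2/2}\le\big(1+\E_y\|C(z)\|^2\big)^{-1/2}.
\]
Thus $\|D\|^2/t^2\le\E_y\|C(z)\|^2=O(1)$. By Markov's inequality there is a $z$ with $r\le3$ and $\|C(z)\|=O(1)$. Hence $\|C(e_1)-{\rm Id}\|=O(1)$, and \eqref{sizes} follows. In particular $\mu=1+O(1/n)$ and $\mu^m\le e^{1-a}=O(1)$.

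{\it Step 2.} Put $\varepsilon=n^{-1/2}$, $v=e_1-z-\varepsilon b$ and $Q(z)=G(v,v)$. By the symmetry of $C$,
\begin{align*}
Q(z)={}&a-\langle b,z\rangle-B(z,z)+D(z,z,z)\\
&-2\varepsilon\big(|b|^2-D(z,z,b)\big)+\varepsilon^2\big(B(b,b)+D(z,b,b)\big).
\end{align*}
The vector $v$ and an orthonormal basis of $e_1^\perp$ form a basis of determinant $\pm1$. So if $G\ge0$, then $\det G\le Q(z)\det(G|_{e_1^\perp})$. The last block has trace $m\mu-\langle b,z\rangle$, and the arithmetic-geometric mean inequality gives
\[
\detp G\le\mu^mQ(z)_+\,e^{-\langle b,z\rangle/\mu}.
\]
Fix $t$ in the range of $T$ and put $z_0=-b/(\mu t^2)$, so that $|z_0|=O(|b|/n)$. Completing the square in the Gaussian density, we get
\begin{equation}\label{tilt}
\E_y\detp G\le\mu^me^{|b|^2/(2\mu^2t^2)}\,\E_y\,Q(z+z_0)_+ .
\end{equation}

For symmetric forms $B'$ and $D'$ of degrees $2$ and $3$ one has
\begin{gather*}
\E_yB'(z,z)=t^{-2}\tr B',\qquad{\rm Var}_y\,B'(z,z)=2t^{-4}\|B'\|^2,\\
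\E_yD'(z,z,z)^2=t^{-6}\big(6\|D'\|^2+9|\tr D'|^2\big).
\end{gather*}
Applying these formulas term by term, with \eqref{traces} and \eqref{sizes}, we obtain
\begin{align}
\label{mean}\E_y\,Q(z+z_0)&=a-m\mu/t^2-2\varepsilon|b|^2+O(|b|^2/n),\\
\label{fluct}Q(z+z_0)&=a-|z|^2-\langle b,z\rangle-2\varepsilon|b|^2+R,
\end{align}
where $R$ is a polynomial in $y$ of degree at most $3$ with $(\E_yR^2)^{1/2}=O(1/n)$.

{\it Step 3.} Averaging \eqref{tilt} over $T$ and using \eqref{fluct}, we find
\[
1/3\le e^{1-a}(a-1)_++O(n^{-1/2}).
\]
Since $xe^{-x}<0.31$ on $[0,1/2]$, this forces $a\ge3/2$. By \eqref{fluct}, $Q(z+z_0)$ can then be negative only if $|z|^2>5/4$, $\langle b,z\rangle>1/10$ or $|R|>1/10$. The first two events have conditional probability $O(e^{-\delta n})$. For the third, recall that a polynomial $R$ of degree at most $3$ in Gaussian variables satisfies
\[
{\rm Prob}\big(|R|>s(\E R^2)^{1/2}\big)\le e^{-\delta s^{2/3}},\qquad s\ge2
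\]
\cite[Theorem 6.7]{J}. By the Cauchy--Schwarz inequality, we may therefore drop the positive part in \eqref{tilt} with an error $O(e^{-\delta n^{2/3}})$.

The term $-2\varepsilon|b|^2$ in \eqref{mean} absorbs the errors $O(|b|^2/n)$, including the one from the exponential factor in \eqref{tilt}. Thus
\[
\E_y\detp G\le\mu^m(a-m\mu/t^2)+O\big(e^{-\delta n^{2/3}}\big)\quad\text{on }T.
\]
Now average over $t$. As $\E\,t^{-4}=O(n^{-2})$, the complement of $T$ contributes $O(e^{-\delta n})$ to both sides. Hence, up to the stated error,
\[
\kappa(C)\le\mu^m(a-\mu)=n\mu^m(1-\mu)\le(m/n)^m.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:3}]
For each $\nu\in\C^n$, the function $\langle\phi,\nu\rangle$ has a minimum at some $x\in M$. There $\nu=Jv$ with $v\in T_xM$, and the Hessian $C(v)$ is nonnegative. The map $(x,v)\mapsto Jv$ has Jacobian $|\det C(v)|$, so the area formula gives
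\[
(2\pi)^n\le\int_M\int_{T_xM}\detp C(v)\,e^{-|v|^2/2}\,dv\,dV .
\]
The trace of $C(v)$ is $-n\langle JH,v\rangle$. So the inner integral vanishes where $H=0$, and elsewhere it equals $|H|^n\kappa(C/|H|)(2\pi)^n/\omega_n$. Consequently
\begin{equation}\label{Wkappa}
W(\phi)\ge\omega_n/\sup\kappa .
\end{equation}
Lemma \ref{L:3} proves the theorem for large $n$. The remaining dimensions are covered by enlarging $K$.
\end{proof}

\begin{remark}
For $n=2$, $\kappa$ can be estimated directly. If $v=(\cos t,\sin t)$ and $e_1=(1,0)$, then $\det C(v)=\cos^2t-|\frac12+\zeta e^{-2it}|^2$ for some $\zeta\in\C$, and $C(v)\ge0$ requires $\cos t\ge0$. With $x=\frac12-|\zeta|$, this determinant is $x(1-x)$ plus a harmonic of frequency $2$ and amplitude at most $1-x$. Hence
\[
\frac\pi2\kappa(C)\le(1-x)g(x),\qquad g(x)=\int_0^\pi(x+\cos t)_+\,dt .
\]
The function $g$ is convex, with $g(-1)=0$, $g(0)=1$ and $g'(x)=\arccos(-x)$ on $[-1,1]$. So $g\le(1+x)_+$ for $x\le0$, and $g\le1+\pi x/2+x^2/\sqrt3$ for $0\le x\le1/2$. It follows that $(1-x)g(x)<1.072$. By \eqref{Wkappa}, every closed Lagrangian surface in $\C^2$, orientable or not, has $W>18.4$. For comparison, $\Lambda_2=2\pi^2\approx19.74$.
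\end{remark}

\begin{remark}
By Theorems \ref{T:2} and \ref{T:3}, the infimum of $W$ over all closed Lagrangian submanifolds of $\C^n$ lies between $(1-Ke^{-\delta n^{2/3}})\Lambda_n$ and $\Lambda_n$. We conjecture that it equals $\Lambda_n$. In view of Theorems \ref{T:1} and \ref{T:2}, only the case $1\le N<n$ remains open.
\end{remark}

\begin{thebibliography}{99}

\bibitem{A} F. Almgren, Optimal isoperimetric inequalities, Indiana Univ. Math. J. 35 (1986), 451--547.

\bibitem{CC} I. Castro and B.-Y. Chen, Lagrangian surfaces in complex Euclidean plane via spherical and hyperbolic curves, Tohoku Math. J. 58 (2006), 565--579.

\bibitem{CU} I. Castro and F. Urbano, Willmore surfaces of $\R^4$ and the Whitney sphere, Ann. Global Anal. Geom. 19 (2001), 153--175.

\bibitem{C1} B.-Y. Chen, On the total curvature of immersed manifolds, I, Amer. J. Math. 93 (1971), 148--162.

\bibitem{C2} B.-Y. Chen, Complex extensors and Lagrangian submanifolds in complex Euclidean spaces, Tohoku Math. J. 49 (1997), 277--297.

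\bibitem{CL} S. S. Chern and R. K. Lashof, On the total curvature of immersed manifolds, Amer. J. Math. 79 (1957), 306--318.

\bibitem{HL} R. Harvey and H. B. Lawson, Calibrated geometries, Acta Math. 148 (1982), 47--157.

\bibitem{J} S. Janson, Gaussian Hilbert spaces, Cambridge Tracts in Math. 129, Cambridge Univ. Press, 1997.

\bibitem{LY} J. Lee and E. Yeon, The Lagrangian Willmore conjecture in $\C^2$, arXiv:2611.39701.

\bibitem{M} W. P. Minicozzi II, The Willmore functional on Lagrangian tori: its relation to area and existence of smooth minimizers, J. Amer. Math. Soc. 8 (1995), 761--791.

\bibitem{NW} R. Ni and P. Wang, The Willmore conjecture for $2$-tori in the $n$-sphere, arXiv:2612.14351.

\bibitem{NWX} R. Ni, P. Wang and Z. Xie, On the Willmore energy of flat $n$-tori in $\R^N$ and Chen's conjecture for $n$-tori, arXiv:2609.36491.

\bibitem{WXZ} P. Wang, Z. Xie and C. Zhao, A proof of the Willmore-type conjecture in $\C P^2$, arXiv:2609.26721.

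\end{thebibliography}

\end{document}
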